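\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Arrival times of echoes in chaotic scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A scattering system with a weakly developed horseshoe answers a short pulse with a train of echoes. Their period has been argued to be $n+3/2$ for a binary horseshoe of development $2^{-n}$. We derive the classical arrival times rigorously for weakly kicked wells with binary or symmetric ternary horseshoes. The front of the $k$-th echo arrives at $t_k=t_*+(k+2)N+\gamma_k/\lambda+O(1)$. Here $N=n+O(1)$, $\lambda\to0$ is the exponent of the outer fixed point, and the $\gamma_k$ are explicit numbers that do not depend on the potential. The known relation thus holds to leading order, but the spacing of successive fronts departs from it without bound. However, $\gamma_1=\gamma_4$, and the remainder tends to zero for $k\le4$. Hence $(t_4-t_1)/3$ gives $N$ with vanishing error. For the H\'enon map and for the ternary model of Jung et al.\ this determines $n$ exactly, except next to the parameters at which $n$ jumps.
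\end{abstract}

\section{Introduction}

The inverse problem of chaotic scattering asks what asymptotic measurements reveal about the invariant set in the interaction region. For a two-dimensional map this set is described by a horseshoe, whose stage is measured by a development parameter \cite{rueckerl}. Well developed horseshoes can be reconstructed from the fractal structure of scattering functions \cite{lipp}. At low development another observable is needed.

Jung, Mej\'{\i}a-Monasterio, Merlo and Seligman \cite{source}, following \cite{letter}, proposed to use the echoes of a short pulse. By counting tendrils they arrived at the periods
\begin{equation}\label{old}
T=n+\tfrac32\quad(\text{binary, development }2^{-n}),\qquad
T=2n+\tfrac32\quad(\text{ternary, }3^{-n}),
\end{equation}
with an estimated uncertainty of $\pm\frac12$ in the binary case. In the ternary case two echoes leave per period, one on each side. A microwave experiment found the echoes and obtained $n=7.1\pm1.3$ for a cavity with $n=8$ \cite{exp}. Pulse trains emitted by tangles have also been studied by Mitchell et al.\ \cite{mitchell}. The integer $n$ is, up to a shift, the structural index of Easton \cite{easton}, which Rom-Kedar expressed through the splitting of the separatrices \cite{romkedar}. To our knowledge eq.~(\ref{old}) remains the best relation between echo times and development, and it has no proof or error bound.

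Here we determine the echo times of kicked systems in the limit of low development. We work with the front $t_k$ of each echo, that is, its shortest transit time, and prove that
\begin{equation}\label{new}
t_{k+1}-t_k=n+\frac{\gamma_{k+1}-\gamma_k}{\lambda}+O(1),
\qquad \frac{t_4-t_1}{3}=N+o(1).
\end{equation}
The correction in the first relation diverges for every $k$. The second relation contains no adjustable quantity, and $N$ is a continuous version of $n$. Neither requires a formula for the splitting, which may be exponentially small.

Our tool is the separatrix map \cite{chirikov}; see \cite{treschev,vieiro} for its theory and its use for maps near the identity. We construct it from the normal form of Moser \cite{moser} and Fontich and Sim\'o \cite{fontich}. Prescribing the successive phases of an orbit is an idea from the anti-integrable limit \cite{aubry,treschev}, and our comparison of $n$ with $N$ follows the approach of \cite{romkedar}. What is new is the law for the fronts and the inversion that it permits.

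Section~\ref{sec:echoes} derives the separatrix map with the necessary error bounds. In section~\ref{sec:times} we find the fronts, relate them to the horseshoe and estimate the flux near them. Section~\ref{sec:examples} treats the H\'enon map and both kicked models of \cite{source}.

\section{Scattering echoes}\label{sec:echoes}

We consider the Hamiltonian $p^2/2+AV(q)\sum_j\delta(t-j)$. With $h=\sqrt A$ and $v=p/h$, the stroboscopic map $F$, taken halfway between kicks, is
\begin{equation}
\bar q=q+\tfrac h2v,\qquad v'=v-hV'(\bar q),\qquad q'=\bar q+\tfrac h2v'.
\end{equation}
The potential is $C^2$, is $C^\infty$ up to $q=0$ from either side, and is analytic near $q=1$. There it has a barrier: $V'(1)=0>V''(1)$, and $V<V(1)$ on the rest of an interval $[0,L]$ with $L>1$. We treat two cases.
\begin{enumerate}
\item[(i)] \emph{Binary}, $\sigma=1$. There is $q_-<0$ with $V(q_-)=V(1)$, $V'(q_-)<0$ and $V<V(1)$ on $(q_-,0]$.
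\item[(ii)] \emph{Ternary}, $\sigma=-1$. The potential is even. We identify $(q,v)$ with $(-q,-v)$, so that the two barriers become one.
\end{enumerate}
The outer fixed point $z_*=(1,0)$ has multipliers $e^{\pm\lambda}$, where $\cosh\lambda=1+h^2|V''(1)|/2$. Thus $\lambda$ is of order $h$. The map is reversed by $R_0(q,v)=(q,-v)$ and by $R=\sigma R_0$. It approximates the time-$h$ flow of $H_0=v^2/2+V(q)-V(1)$. The inner separatrix of $H_0$ crosses the fixed line of $R$ transversally at a point that we call the \emph{centre}. This is the turning point $q_-$ in case (i) and the crossing of $q=0$ in case (ii).

The incoming beam consists of all trajectories that cross $q=L$ inwards with $|H_0|\le\eta$, where $\eta$ is small and fixed. The transit time runs until $|q|=L$ is reached again through a barrier. The \emph{$k$-th echo}, $k\ge1$, consists of the trajectories that are turned back into the well $k$ times by a barrier, and so pass the centre $k+1$ times. Its \emph{front} $t_k$ is the infimum of their transit times.

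All limits are taken as $h\to0$ through values for which the inner stable and unstable manifolds do not coincide, so that there is a tangle. Constants may depend on $V$, $L$ and $k$, but not on $h$.

\subsection{Passage of the barrier}

On a neighbourhood of $z_*$ independent of $h$ there are area-preserving analytic coordinates $(x,y)$ in which $F$ is the time-$h$ map of
\begin{equation}\label{normal}
\dot x=\nu x,\qquad \dot y=-\nu y,\qquad \nu=\nu(xy),\quad\nu(0)=\lambda/h .
\end{equation}
The change of coordinates, its inverse and $\nu$ are bounded on fixed complex neighbourhoods \cite{moser,fontich}. The appendix recalls the proof.

Let $E$ be the Hamiltonian of (\ref{normal}) with $E(z_*)=0$. Since $(F-\mathrm{id})/h$ tends to the vector field of $H_0$, we have $E\to H_0$. Trajectories with $E>0$ cross the barrier and those with $E<0$ are turned back. Comparison of Taylor coefficients shows that every analytic invariant of $F$ near $z_*$ is a function of $xy$. This applies to $E\circ R_0$, whose time-$h$ map is $R_0F^{-1}R_0=F$. Hence $E\circ R_0=E$.

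Along each of the four branches of the invariant manifolds, $E$ and the flow time $\tau$ from a fixed transversal are canonical coordinates. In them $F$ is the shift $\tau\mapsto\tau+h$. We continue these charts by iteration over a bounded range of $\tau$, which takes $O(1/h)$ steps. The map $F$ is $C^1$, and all derivatives of $F-\mathrm{id}$ are $O(h)$ on either side of the line $\bar q=0$. Gronwall's inequality then gives the following properties.
\begin{enumerate}
\item[(a)] The charts have uniformly Lipschitz first derivatives and converge in $C^1$ to time--energy coordinates of $H_0$.
\item[(b)] Their higher derivatives are uniformly bounded, and jump by $O(h)$ where an iterate falls on $\bar q=0$.
\end{enumerate}

Let $\Psi^u(\tau,E)$ be the chart of the inner unstable branch, with $\Psi^u(0,0)$ on the fixed line of $R$. For the inner stable branch take $\Psi^s(\tau,E)=R\Psi^u(-\tau,E)$. Near $z_*$ these charts have the form $x=x_0(E)e^{\nu\tau^u}$ and $y=y_0(E)e^{-\nu\tau^s}$. The two time coordinates of one point therefore differ by
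\begin{equation}\label{passage}
\tau^s-\tau^u=S(E)=\frac1\nu\log\Big|\frac{x_0y_0}{xy}\Big|
=\frac h\lambda\log\frac b{|E|}+O\big(|E\log|E||\big).
\end{equation}
Here $b$ tends to the corresponding constant $b_0>0$ of $H_0$, and $S'(E)=O(1/|E|)$. Passages between an outer and an inner branch obey the same formula with another constant.

\subsection{Passage of the centre}

Near the centre the charts are related by the area-preserving map $G=(\Psi^s)^{-1}\Psi^u$. It commutes with the shift by $h$ and fixes the origin. Write
\[
G(\tau,0)=(\tau+g(\tau),\Theta(\tau)),
\]
where $g$ and $\Theta$ have period $h$ and vanish at $0$.

The separatrix crosses $q=0$ transversally, once or twice. By (b), $g''$ and $\Theta''$ thus have at most two jumps per period, each $O(h)$, and bounded derivatives in between. They have mean zero, so they are $O(h)$. The first derivatives also have mean zero, and integration gives
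\begin{equation}\label{small}
g',\ \Theta'=O(h^2),\qquad g,\ \Theta=O(h^3).
\end{equation}
Let $G_2$ be the second component of $G$. From $\det DG=1$ and (\ref{small}) we get $\partial_EG_2=1+O(h^2)$ on $E=0$. By (a),
\begin{equation}\label{glue}
G(\tau,E)=\big(\tau+O(h^3+|E|),\ E+\Theta(\tau)+O(h^2|E|+E^2)\big).
\end{equation}

In the unstable chart the stable manifold is therefore $E=-\Theta(\tau)(1+O(h^2))$. As $R$ exchanges the manifolds and the charts, this function has the same range as $\Theta$. Consequently
\[
a:=\max\Theta>0,\qquad \min\Theta=-a(1+O(h^2)).
\]
We define
\begin{equation}\label{defN}
m(\theta)=\frac{\Theta(-h\theta)}a,\qquad N=\frac1\lambda\log\frac ba .
\end{equation}
Since $a=O(h^3)$, we have $\lambda N\to\infty$.

Let $au_0,au_1,\dots$ be the energies of a trajectory at its successive barrier passages. Let $\theta_j$ be the time of the centre passage between $u_{j-1}$ and $u_j$. Precisely, $\theta_j=i-\tau^u/h$ if the $i$-th iterate is near the centre and has coordinate $\tau^u$. By (\ref{glue}), a trajectory of the beam can be trapped only if $u_0=O(1)$. Each later $u_j$, for fixed $j$, is then bounded too.

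It remains to time the entry and the exit. Along an outer branch with $q$-component $Q$, the position of such a particle at the real time $t$ is $Q(\tau+ht)+O(h^2)$. Its speed at $|q|=L$ is of order $h$. It therefore crosses $|q|=L$ within a time $O(h)$ of the moment at which $\tau+ht$ takes a fixed value. Together with (\ref{passage}) and (\ref{glue}) this proves the following.

\begin{lemma}\label{lem}
The function $m$ has period one, $m(0)=0$, $\max m=1$ and $\min m=-1+O(h^2)$. For bounded $u$,
\begin{align}
u_j&=u_{j-1}+m(\theta_j)+O(h^2|u_{j-1}|),\label{kick}\\
\theta_{j+1}&=\theta_j+N-\lambda^{-1}\log|u_j|+O(h^2\log(1/h)).\label{phase}
\end{align}
The map $(u_{j-1},\theta_j)\mapsto(u_j,\theta_{j+1})$ is continuous where $u_j\ne0$. With $\theta$ taken modulo one, it is injective and preserves area. The $k$-th echo is given by $u_0>0$, $u_1,\dots,u_k<0$, $u_{k+1}>0$, and its transit times are
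\begin{equation}\label{time}
t=t_*+(k+2)N-\frac1\lambda\sum_{j=0}^{k+1}\log|u_j|+O(h),
\end{equation}
where $t_*=O(1/\lambda)$ does not depend on $k$ or on the trajectory.
\end{lemma}

\section{The arrival times of scattering echoes}\label{sec:times}

By (\ref{time}) a fast trajectory must keep its energy away from the barrier top. It should descend by one unit at each passage of the centre and then climb back at the same rate. If it enters with $u_0=x$, the quantity $-\sum\log|u_j|$ is then
\begin{equation}\label{fk}
f_k(x)=-2\log x-\sum_{j=1}^k\log\big(\lceil j/2\rceil-x\big),\qquad 0<x<1.
\end{equation}
This function is strictly convex and diverges at both ends. Let $x_k$ be its minimum point and $\gamma_k=f_k(x_k)$. Differentiation gives
\begin{equation}
x_1=\tfrac23,\quad x_2=\tfrac12,\quad x_3=\tfrac{11-\sqrt{41}}{10},\quad x_4=1-\tfrac1{\sqrt3}.
\end{equation}
The maximum of $x^2(1-x)$ is $4/27$. That of $x(1-x)(2-x)$ is $2/(3\sqrt3)$, whose square is again $4/27$. Thus
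\begin{equation}\label{gamma}
\gamma_1=\gamma_4=\log\tfrac{27}4,\qquad \gamma_2=\log16 .
\end{equation}
For $k\ge3$ we have $f_k-f_{k-1}=-\log(\lceil k/2\rceil-x)<0$. Hence $\gamma_2>\gamma_3>\gamma_4>\cdots$, and $\gamma_1=\gamma_4$ is the only coincidence in the sequence. For large $k$, $\gamma_k-\gamma_{k-1}=-\log(k/2)+O(1/k)$.

\subsection{The fronts}

\emph{Lower bound.} Take any trajectory of the $k$-th echo. Its steps $|u_j-u_{j-1}|$ are at most $d=1+O(h^2)$. Put $x=u_0/d$ and $x'=u_{k+1}/d$, both in $(0,1)$. Then $|u_j|\le d\min(j-x,\,k+1-j-x')$ for $1\le j\le k$, so
\[
\sum_{j=0}^{k+1}\log|u_j|\le\log x+\log x'+\sum_{j=1}^k\log\min(j-x,\,k+1-j-x')+O(h^2).
\]
The main term on the right is concave and symmetric in $(x,x')$. Its maximum lies on the diagonal, where it equals $-f_k(x)$. By (\ref{time}),
\begin{equation}\label{lower}
t_k\ge t_*+(k+2)N+\gamma_k/\lambda-O(h).
\end{equation}

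\emph{Symmetric trajectories.} We must show that the dynamics allows a path close to the optimal one. Let $\ell=\lceil k/2\rceil$, and let $\theta_+$ be a maximum point of $m$. We start at time zero on a line of symmetry, so that the past energies mirror the future ones.

For even $k$ we start near the centre on the fixed line of $R$. This line is transversal to the stable branch. We parametrize it by the energy $aw_0<0$ in the stable chart, and there $\tau^s=O(a)$. For odd $k$ we start on $v=0$ just inside the barrier, with energy $aw_0<0$. There $\tau^s=-\tau^u=S/2$. In both cases the next centre passage occurs at
\begin{equation}\label{first}
\varphi_1=\kappa\big(N-\lambda^{-1}\log|w_0|\big)+o(1),
\end{equation}
with $\kappa=1$ for even $k$ and $\kappa=\frac12$ for odd $k$. The later energies and phases obey
\begin{equation}\label{half}
w_i=w_{i-1}+m(\varphi_i)+O(h^2),\qquad
\varphi_{i+1}=\varphi_i+N-\lambda^{-1}\log|w_i|+o(1),
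\end{equation}
and depend continuously on $w_0$. If $w_0,\dots,w_{\ell-1}<0<w_\ell$, the full trajectory belongs to the $k$-th echo. The optimal path is $w_i=x_k-\ell+i$.

\emph{Upper bound for every $k$.} We construct intervals $J_1\supset\dots\supset J_\ell$ of values of $w_0$ with two properties. On $J_i$ we have $w_r=x_k-\ell+r+O(\lambda)$ for $r<i$. The image $\varphi_i(J_i)$ is an interval of length one with ends in $\theta_++\mathbb Z$.

Equation (\ref{first}) provides $J_1$. Given $J_i$ with $i<\ell$ and a constant $M$, pass to a subinterval on which $m(\varphi_i)$ has the range $[1-M\lambda,1]$. It exists because $m$ takes the values $0$ and $1$. There $w_i=x_k-\ell+i+O(\lambda)$, and $w_i$ varies by at least $(M-C)\lambda$, with $C$ independent of $M$. Since $|w_i|<\ell$, the phase $\varphi_{i+1}$ varies by at least $(M-C)/\ell-1-o(1)$. For large $M$ this exceeds two, and we obtain $J_{i+1}$.

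Finally choose $w_0\in J_\ell$ with $\varphi_\ell\equiv\theta_+$, where $\equiv$ denotes equality modulo one. All energies are then within $O(\lambda)$ of the optimal path. Thus (\ref{lower}) is attained up to $O(1)$.

\emph{The first four echoes.} For $k=1,2$ the trajectory just found has $w_0=x-1$ and $w_1=x+O(h^2)$, with $x=x_k+O(\lambda)$. As $f_k'(x_k)=0$, it attains (\ref{lower}) up to $O(h)$.

For $k=3,4$ two phases must be adjusted with one parameter. Write $w_0=x_k-2+\lambda\xi$. By (\ref{first}), the condition $\varphi_1\equiv\theta_+$ has solutions
\[
\xi_p=\xi_0+p\,(2-x_k)/\kappa+o(1),\qquad p=0,\dots,P,
\]
for any fixed $P$, with $\xi_0$ bounded. At these points $w_1=x_k-1+\lambda\xi_p+O(h^2)$, and
\[
\varphi_2\equiv\mathrm{const}+p\,\frac{2-x_k}{\kappa(1-x_k)}+o(1).
\]
The coefficient of $p$ is irrational because $x_3$ and $x_4$ are. Fix a small $\delta>0$. There is then a $P$, independent of $h$ and of the constant, such that $\varphi_2\in\theta_++[\delta,2\delta]+\mathbb Z$ for some $p\le P$.

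From this point decrease $w_0$ until $m(\varphi_1)$ first equals $1-3\delta\lambda$. This happens before $\varphi_1$ has dropped by one, so $w_0$ changes by $O(\lambda)$. At the end $|w_1|$ has grown by at least $3\delta\lambda-O(h^2)$, and $\varphi_1$ has increased by at most $o(1)$. Since $|w_1|<1$, eq.~(\ref{half}) shows that $\varphi_2$ has dropped by at least $3\delta-o(1)$. On the way we have therefore met a parameter with $\varphi_2\equiv\theta_+$. There
\begin{equation}\label{best}
w_0=x-2,\quad w_1=x-1+O(\delta\lambda),\quad w_2=x+O(\delta\lambda),\quad x=x_k+O(P\lambda).
\end{equation}
This trajectory exceeds the bound (\ref{lower}) by $O(\delta+P^2\lambda)$. Letting $h\to0$ and then $\delta\to0$, we obtain our main result.

\begin{theorem}\label{thm:front}
For every fixed $k\ge1$ and small $h$ the $k$-th echo exists, and
\begin{equation}\label{main}
t_k=t_*+(k+2)N+\frac{\gamma_k}\lambda+r_k ,
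\end{equation}
where $r_k$ is bounded. For $k\le4$, $r_k\to0$. In particular
\begin{equation}\label{invert}
N=\frac{t_4-t_1}3+o(1),\qquad
\frac1\lambda=\frac{3t_2-2t_1-t_4}{3\log(64/27)}+o(1).
\end{equation}
\end{theorem}

\subsection{The development of the horseshoe}

Consider the orbits with $u_0=u_2=0$ and $u_1<0$. They leave an outer fixed point, pass the centre twice and converge to an outer fixed point. They are the first intersections of inner unstable tendrils with inner stable tendrils. Let $D$ be the infimum of $\theta_2-\theta_1$ over them.

In the binary construction of \cite{source}, $n$ labels the first tendril of one manifold that reaches tendril $1$ of the other. Such an intersection corresponds to a circuit of between $n+1$ and $n+2$ iterations. Accordingly we define, in both cases,
\begin{equation}\label{defn}
n=\lceil D\rceil-2 .
\end{equation}
Another labelling of the tendrils would shift $n$ by a constant. The definition also makes sense when there are more than two primary homoclinic orbits.

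Since $|u_1|=|m(\theta_1)|\le1+O(h^2)$, eq.~(\ref{phase}) gives $D\ge N-o(1)$.

For an upper bound take an orbit that is reflected with energy $au_1$, and on which the local flow (\ref{normal}) reaches $v=0$ at the time $c\in\{0,\frac12\}$. Its initial point satisfies $R_0z=F^{2c}z$, so the orbit is symmetric. With $s=N-\lambda^{-1}\log|u_1|$ we have
\[
\theta_2=c+s/2+o(1),\qquad \theta_2-\theta_1=s+o(1).
\]
Fix $\delta>0$, and let $s_+$ be the least element of $2\theta_++\mathbb Z$ above $N+\delta$. For one choice of $c$ there is an $s=s_++o(1)$ with $\theta_2\equiv\theta_+$. There $u_2=1-|u_1|+O(h^2)>0$. At $s=N-\delta$ we have $u_2\le1-|u_1|+O(h^2)<0$. In between $u_2$ vanishes, and by symmetry so does $u_0$. Hence
\begin{equation}\label{Dbounds}
N-o(1)\le D\le s_++o(1)\le N+1+\delta+o(1).
\end{equation}

Suppose now that $m$ converges uniformly to an odd function with a single maximum point $\theta_+^0$ modulo one. Let $\vartheta$ be the fractional part of $2\theta_+^0$. It is not zero, since an odd periodic function vanishes at $0$ and $\frac12$. An orbit with $u_0=u_2=0$ and $\theta_2-\theta_1\le N+2$ has $|u_1|=1+O(\lambda)$. By (\ref{kick}) this forces $\theta_1\equiv-\theta_+^0+o(1)$ and $\theta_2\equiv\theta_+^0+o(1)$. Thus $D\equiv\vartheta+o(1)$. If $N-\vartheta$ stays away from the integers, (\ref{Dbounds}) leaves only $D=\vartheta+\lceil N-\vartheta\rceil+o(1)$. With Theorem~\ref{thm:front} we conclude:

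\begin{theorem}\label{thm:dev}
The development satisfies
\[
n-o(1)\le\frac{t_4-t_1}3\le n+2+o(1),
\]
and eq.~(\ref{new}) holds. If $m$ has a limit as above and $(t_4-t_1)/3-\vartheta$ keeps a fixed distance from the integers, then for small $h$
\begin{equation}\label{exact}
n=\Big\lceil\frac{t_4-t_1}3-\vartheta\Big\rceil-1 .
\end{equation}
\end{theorem}

\subsection{The flux near the fronts}

We still have to show that the fronts are the edges of separate pulses. We measure flux as area in the variables $(u,\theta\bmod1)$. By Lemma~\ref{lem} it can be evaluated at any passage.

\emph{Tails.} If a trajectory of the $k$-th echo arrives after $t_k+s/\lambda$, then (\ref{time}) and (\ref{main}) show that some $|u_j|$ is at most $Ce^{-s/(k+2)}$. The flux of such trajectories is $O(e^{-s/(k+2)})$. The same argument applies to the direct signal, which has one or two barrier passages, because (\ref{passage}) gives its transit times up to $O(1/\lambda)$ on the whole beam. A trajectory of any later echo begins with $k+3$ barrier passages at bounded $u$. It cannot arrive before $t_k+N-O(1/\lambda)$.

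\emph{Intensity.} From now on assume that $m''$ is bounded uniformly in $h$. Section~\ref{sec:examples} verifies this in all examples. Fix a small $\epsilon>0$ and a value of $u_0$ within $\epsilon$ of $x_k$. For $j=1,\dots,k+1$ choose an arc $B_j$ of phases on which $m$ varies by $\epsilon/2$ and stays within $\epsilon$ of the $j$-th step of the optimal path. These arcs have lengths bounded below.

Call an interval of values of $\theta_1$ a strip of level $j$ if on it $\theta_i\in B_i$ for $i\le j$, the phase $\theta_j$ sweeps $B_j$, and $u_{j-1}$ varies by $O(\lambda)$. The arc $B_1$ is a strip of level one. On a strip of level $j\le k$ the energy $u_j$ varies by at least $\epsilon/3$. Divide its range into windows of width $C\lambda$, with $C$ so large that $\theta_{j+1}$ changes by more than two across each. Every window yields a strip of level $j+1$. There are therefore at least $c\lambda^{-k}$ strips of level $k+1$ with disjoint interiors.

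By (a), the bound on $m'$ and $S'=O(1/|E|)$, each step of the map in Lemma~\ref{lem} has derivative $O(1/\lambda)$ on these strips. Each strip of level $k+1$ thus has length at least $c\lambda^k$. Integrating over $u_0$, we obtain a flux bounded below independently of $h$. It arrives within $O(\epsilon)/\lambda$ of $t_k$.

\emph{Sharpness.} Let $k\le4$, and take the nearly optimal trajectory constructed above, with tolerance $\delta$. Apart from the middle step for even $k$, each of its steps is within $O(\delta\lambda)$ of an extreme value of $m$. As $m''$ is bounded, $m'=O(\sqrt{\delta\lambda})$ at the corresponding phases.

Change $u_\ell$ and $\theta_{\ell+1}$ by at most $\lambda^2$ each, and follow (\ref{kick}) and (\ref{phase}) in both directions of time. The deepest energies change by $O(\lambda^2)$ and the adjacent phases by $O(\lambda)$. The next energies change by $O(\sqrt\delta\,\lambda^{3/2})$. For $k=3,4$ the outermost phases then change by $O(\sqrt{\delta\lambda})$, and $u_0$ and $u_{k+1}$ by $O(\delta\lambda)$. The transit time changes by $O(\delta)$ on this whole box, which has area $4\lambda^4$. We have shown:

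\begin{theorem}\label{thm:flux}
The flux of the $k$-th echo arriving after $t_k+s/\lambda$ is $O(e^{-s/(k+2)})$, and no later echo arrives before $t_k+N-O(1/\lambda)$. Suppose that $m''$ is uniformly bounded and fix $\epsilon>0$. For small $h$ the flux of the $k$-th echo in $[t_k,t_k+\epsilon/\lambda]$ exceeds a positive constant. For $k\le4$ its flux in $[t_k,t_k+\epsilon]$ is at least $\lambda^4$.
\end{theorem}

Since $\lambda N\to\infty$, the echoes are pulses of finite intensity whose widths are small compared with their spacing $n(1+o(1))$. This establishes the self-pulsing effect and eq.~(\ref{old}) to leading order.

The theorem also bounds the background under a front. For $k\le4$, all other parts of the signal contribute a flux $O(e^{-\lambda N/5})=O(a^{1/5})$ to the window $|t-t_k|\le1/\lambda$. Whenever $a^{1/5}=o(\lambda^4)$, a threshold on the accumulated flux locates $t_k$ up to $o(1)$. The trajectories need not be sorted by their number of reflections.

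\section{Examples}\label{sec:examples}

\subsection{Binary horseshoe}

For $V=q^2/2-q^3/3$ the map $F$ is affinely conjugate to the area-preserving H\'enon map, and $\lambda\sim h$. The separatrix $q=1-\frac32\cosh^{-2}(\tau/2)$ is analytic for $|\mathrm{Im}\,\tau|<\pi$. As in \cite{fontich}, the continuation of section~\ref{sec:echoes} works for complex $\tau$ and shows that $\Theta$ is bounded for $|\mathrm{Im}\,\tau|\le3$. Its $j$-th harmonic is therefore $O(e^{-6\pi|j|/h})$.

At a homoclinic point, $|\Theta'|$ is the area spanned by the tangent vectors of the two parametrized manifolds. For the primary orbits of the H\'enon map this homoclinic invariant is $e^{-(2\pi^2+o(1))/\lambda}$ \cite{gelfreich}. The manifolds thus split, and the first harmonic dominates the higher ones. Lemma~\ref{lem} then gives $m=\pm\sin2\pi\theta+o(1)$ in $C^2$, so $\vartheta=\frac12$. Away from the jumps,
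\begin{equation}
n=\Big\lceil\frac{t_4-t_1}3-\frac32\Big\rceil .
\end{equation}
The constant $3/2$ of eq.~(\ref{old}) reappears, now in an exact formula. Since $a$ is exponentially small, the fronts stand out from the background. Moreover $n\sim2\pi^2/\lambda^2$, so the spacing of successive fronts differs from $n$ by an amount of order $\sqrt n$.

The binary model of \cite{letter,source} has $V=1+q^2/2$ for $q<0$ and $V=e^{-q}(q^2+q+1)$ for $q\ge0$. Here $V'''$ jumps by $J=-4$ at the origin. The separatrix crosses the origin twice, with speed $v_0=\sqrt{6/e-2}$.

When a point of the unstable branch crosses $\bar q=0$, the second $\tau$-derivative of its image jumps by $-hJ\,\dot{\bar q}\,|\dot{\bar q}|\,(h/2,1)$. By (a), the differential of the stable energy tends to $V'dq+v\,dv$. Each crossing therefore adds a jump $-hJv_0^3(1+o(1))$ to $\Theta''$, whatever its direction.

Put $\chi(\theta)=\Theta(-h\theta)/h^3$. The jumps of $\chi''$ in one period add up to $-8v_0^3+o(1)$. By (b), $\chi'''$ is constant up to $O(h)$ away from the jumps. Periodicity of $\chi''$ gives
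\begin{equation}\label{third}
\chi'''=8v_0^3+o(1).
\end{equation}
This holds on an arc of length at least $\frac12$, so $a$ is exactly of order $h^3$. By the bound $\Theta''=O(h)$, $m''$ is bounded. Theorems~\ref{thm:front} and~\ref{thm:flux} and the first part of Theorem~\ref{thm:dev} thus apply for all small $A$. Here $n\sim3\lambda^{-1}\log(1/\lambda)$, and
\begin{equation}\label{error}
t_2-t_1-n\sim\frac{\log(64/27)}3\,\frac n{\log n}.
\end{equation}
For this model our bound on the background is too weak to show that the flux alone resolves the fronts to a fraction of a kick.

\subsection{Ternary horseshoe}

The ternary model of \cite{source} is $V=e^{-|q|}(q^2+|q|+1)$. There is one crossing, with $J=-8$, so (\ref{third}) and (\ref{error}) hold again. The jump lies at $\theta=\frac12+o(1)$, because the kick comes half a step after the stroboscopic time. Using $\chi(0)=0$ and the vanishing means of $\chi'$ and $\chi''$, we find
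\begin{equation}
\chi(\theta)\to\tfrac43v_0^3\,\theta\big(\theta^2-\tfrac14\big)\quad\text{in }C^1[-\tfrac12,\tfrac12].
\end{equation}
The maximum is at $-1/(2\sqrt3)$. Thus $a\sim v_0^3h^3/(9\sqrt3)$ and $\vartheta=1-1/\sqrt3$. Away from the jumps,
\begin{equation}\label{ternary}
n=\Big\lceil\frac{t_4-t_1}3+\frac1{\sqrt3}\Big\rceil-2 .
\end{equation}

The required fronts can be read from the flux. Odd echoes are reflected and even ones transmitted. Keep only particles whose incoming and outgoing values of $u$ lie in $[\frac14,1]$. This is a condition on the asymptotic states, and it retains the nearly optimal trajectories. It removes the direct reflection and the tail of the direct transmission. The fronts $t_1$ and $t_2$ then have no background.

Under $t_4$ there remains the tail of the second echo, for which (\ref{time}) requires $|u_1u_2|\le Ca^2$. By (\ref{kick}), $|m(\theta_2)|\le2(|u_1|+|u_2|)$. The smaller of $|u_1|$ and $|u_2|$ is therefore at most $C\min(a,a^2/|m(\theta_2)|)$. The zeros of the limit of $m$ are simple, and $\partial u_2/\partial u_1\to1$ at fixed $\theta_2$. Integration over $\theta_2$ bounds the background by
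\[
O\big(a^2\log(1/a)\big)=O\big(\lambda^6\log(1/\lambda)\big).
\]
This is negligible against the flux $\lambda^4$ of the front.

Published values of $n$ allow a check of the convention (\ref{defn}). Put $\mu=e^{-1/2}$ and $v(q)=\sqrt{2(V(1)-V(q))}$. Along the separatrix $1-q\sim ce^{-\mu\tau}$, where
\[
\log c=\int_0^1\Big(\frac\mu{v(q)}-\frac1{1-q}\Big)dq\approx0.111,
\]
and the linear motion near the barrier gives $b_0=2\mu^2c^2\approx0.92$. To leading order, (\ref{defN}) becomes $N\approx(5.02-\frac32\log A)/\lambda$. Evaluating this closed formula gives
\begin{center}
\begin{tabular}{l|ccccc}
$A$ & 2.6 & 1.54 & 1.065 & 0.8 & 0.366\\ \hline
$N$ & 3.8 & 5.9 & 8.0 & 10.0 & 17.9\\
$\lceil N+1/\sqrt3\rceil-2$ & 3 & 5 & 7 & 9 & 17\\
$n$ reported in \cite{source} & 3 & 5 & 7 & 9 & 17
\end{tabular}
\end{center}
The agreement is not part of the proof, since our estimates are asymptotic and these values of $A$ are not small.

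\section{Conclusions and outlook}

For weakly kicked wells the echo period equals the value proposed in \cite{source} to leading order, but the fronts are not equally spaced. The first spacing exceeds $n$ by about $\lambda^{-1}\log(64/27)$, and all later ones fall short of it by multiples of $1/\lambda$. The coefficients do not depend on the potential. They cancel between the first and the fourth front and for no other pair. These two fronts give the continuous development $N$ with vanishing error, and the second front adds the exponent of the outer fixed point.

Several questions remain. We have placed each pulse within $O(1/\lambda)$ of its front but have not located its maximum. We have no rate for the decay of $r_3$ and $r_4$, and no explicit range of $A$ in which (\ref{exact}) is guaranteed. Our results are classical and concern kicked systems. The constants $\gamma_k$ arise only from the logarithmic passage time and from equal bounds on energy gain and loss, so we expect them to govern slender reversible billiards as well. There the path length between bounces would also have to be controlled.

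\appendix
\section{Uniformity of the normal form}

We adapt the argument of \cite{moser}, as in \cite{fontich}. After a uniformly bounded affine area-preserving change of coordinates, $F=(e^\lambda x+hf,\ e^{-\lambda}y+hg)$. The functions $f$ and $g$ vanish to second order and are bounded on a fixed complex neighbourhood.

We use the algebra of power series with norm $\|\sum c_{ij}x^iy^j\|=\sum|c_{ij}|r^{i+j}$. Let $[\,\cdot\,]_j$ select the monomials whose degree in $x$ exceeds that in $y$ by $j$. Put $U=(e^\Lambda x,e^{-\Lambda}y)$, where $\Lambda=\lambda(1+s(xy))$ and $s(0)=0$. Composition with $U$ multiplies $[\,\cdot\,]_j$ by $e^{j\Lambda}$.

We seek $\Phi=(x+\phi,y+\psi)$ with $F\circ\Phi=\Phi\circ U$, where $\phi$ and $\psi$ vanish to second order and $[\phi]_1=[\psi]_{-1}=0$. All components of this equation but one read
\[
[\phi]_j=\frac{h[f\circ\Phi]_j}{e^{j\Lambda}-e^\lambda}\ \ (j\ne1),\qquad
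[\psi]_j=\frac{h[g\circ\Phi]_j}{e^{j\Lambda}-e^{-\lambda}}\ \ (j\ne-1),\qquad
e^\Lambda=e^\lambda+\frac hx[f\circ\Phi]_1 .
\]
For complex $|s|\le\frac14$, comparison of moduli shows that the factors $h/(e^{j\lambda(1+s)}-e^{\pm\lambda})$ are bounded uniformly in $h$ and $j\ne\pm1$. By Cauchy's estimate they are uniformly bounded and Lipschitz on the ball $\|s\|\le\frac18$ of the algebra. Consider the set $\|\phi\|,\|\psi\|\le r$, $\|s\|\le\frac18$, with the norm $\max(\|\phi\|/r,\|\psi\|/r,\|s\|)$. On it the equations define a map of size and Lipschitz constant $O(r)$. This is a contraction for a small $r$ independent of $h$.

At the fixed point, $F\circ\Phi=\Phi\circ U+(0,y\,w(xy))$ with $w(0)=0$. Suppose that $w$ begins with $c(xy)^p$. The Jacobian $\Delta$ of $\Phi$ then satisfies
\[
\Delta-\Delta\circ U=e^\lambda c\,(p+1)(xy)^p+\text{higher orders}.
\]
As $[\Delta-\Delta\circ U]_0=0$, we get $c=0$. Hence $w=0$ and $\Delta=\Delta\circ U$, so $\Delta$ depends only on $I=xy$. Replacing $x$ by $xI^{-1}\int_0^I\Delta$ makes the coordinates area preserving and keeps the form of $U$. This gives (\ref{normal}) with $\nu=\Lambda/h$.

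\end{document}
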